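\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eg}{g_+}
\newcommand{\eLap}{\Delta_+}
\newcommand{\Mb}{\overline{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Boundary Regularity for $C^0$ Conformally Compact Einstein Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an Einstein metric in dimension $n\geq4$ which has a merely
continuous conformal compactification is, in suitable coordinates, as regular
at the boundary as its conformal infinity. If the conformal infinity is
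$C^{k,\gamma}$, with $k\geq0$ and $0<\gamma<1$, then the metric is
$C^{k,\gamma}$ conformally compact, apart from the logarithmic terms produced
by the obstruction tensor when $n$ is odd and $k\geq n-1$. In all cases the
Fefferman--Graham expansion holds with a remainder of order $k+\gamma$. The
proof uses harmonic functions of the Einstein metric as coordinates, which
makes the Einstein equation triangular. Local and global versions are given.
\end{abstract}

\section{Introduction}

Most applications of conformally compact Einstein metrics, in conformal
geometry and in the AdS/CFT correspondence, pass through an expansion of the
metric at infinity. The definition provides much less than an expansion. For
a metric $\eg$ on the interior of an $n$-manifold with boundary to have a
conformal infinity, it is enough that $\rho^2\eg$ extend to a continuous
metric, where $\rho$ is a defining function. The boundary regularity problem
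asks when the Einstein equation makes up the difference.

The formal theory of Fefferman and Graham \cite{FG} shows what to expect:
a power series when $n$ is even, and logarithms starting at order $n-1$ when
$n$ is odd. The first regularity theorems are due to Anderson
\cite{An2,An3}, in dimension four. For a $C^\infty$ conformal infinity,
Chru\'sciel, Delay, Lee, and Skinner \cite{CDLS} obtained the full expansion
in every dimension, starting from a $C^2$ compactification along a compact
boundary. Biquard and Herzlich \cite{BH} proved a local version, assuming that
$\eg$ approaches its model in $C^{1,\alpha}$ like a positive power of $\rho$.

For a conformal infinity of class $C^{k,\gamma}$, Helliwell \cite{He} treated
all even dimensions by means of the ambient obstruction tensor. He assumed a
$C^{n-1,\lambda}$ compactification and $k\geq n$, and produced a
$C^{k,\gamma}$ compactification. His defining function need not be
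$C^{k+1,\gamma}$; he repaired this only globally, for $k\geq n+1$, and with a
smaller H\"older exponent. Jin \cite{J1,J2}, still in even dimensions,
removed this loss and weakened the hypotheses to $k\geq n-2$ and a $C^{n-2}$
compactification with scalar curvature in $C^{n-4,\lambda}$. He also asked how
much initial regularity is really needed \cite[Section 1]{J2}. Chang, Ge,
Jin, and Qing \cite{CGJQ} proved related estimates, including some which hold
in odd dimensions but lose derivatives.

In this paper we show that continuity of the compactification is enough, for
either parity of $n$ and for every $k$. Throughout, $\eg$ is a metric of class
$C^2$ in the interior with $Ric_+=-(n-1)\eg$. No bound on its derivatives and
no rate of convergence is assumed at the boundary. We call a metric
$h\in C^{k,\gamma}$ on the boundary \emph{unobstructed} if $n$ is even, or
$k\leq n-2$, or the ambient obstruction tensor of $h$ vanishes identically.
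Our local and global results are the following.

\begin{main}\label{local}
Let $\Mb$ be a $C^\infty$ manifold with boundary of dimension $n\geq4$, let
$U$ be a neighborhood of $p\in\partial M$, and let $\eg$ be a $C^0$
conformally compact Einstein metric on $U\cap M$. Suppose that its conformal
infinity contains an unobstructed metric $h\in C^{k,\gamma}$, where $k\geq0$
and $0<\gamma<1$. Then any $C^\infty$ coordinates on $\partial M$ near $p$
extend to a Lipschitz boundary chart $(y,x)$ in which $y^2\eg$ is
$C^{k,\gamma}$ up to the boundary and equals $dy^2+h$ there.

If the original compactification is of class $C^2$ and also of class
$C^{m,\lambda}$, where $0<\lambda<1$ and $m+\lambda\leq k+\gamma$, then the
new chart is $C^{m+1,\lambda}$ compatible with the given smooth structure.
\end{main}

\begin{main}\label{global}
Let $\Mb$ be a compact connected $C^\infty$ manifold with boundary of
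dimension $n\geq4$, and let $\eg$ be a $C^0$ conformally compact Einstein
metric on $M$. Suppose that its conformal infinity contains an unobstructed
metric $h\in C^{k,\gamma}(\partial M)$, where $k\geq0$ and $0<\gamma<1$. Then
there are a $C^\infty$ defining function $\rho$ and a bi-Lipschitz
homeomorphism $\Psi$ of $\Mb$, equal to the identity on $\partial M$ and
restricting to a $C^2$ diffeomorphism of $M$, such that $\rho^2\Psi^*\eg$
extends to a $C^{k,\gamma}$ metric on $\Mb$ with boundary metric $h$. Under
the additional hypothesis in Theorem \ref{local}, $\Psi$ is a
$C^{m+1,\lambda}$ diffeomorphism of $\Mb$.
\end{main}

Lipschitz boundary charts are defined in Section \ref{background}. In both
theorems the defining function is smooth in the new coordinates. The class
$C^{k,\gamma}$ cannot be improved, since the compactification restricts to
$h$. Theorems A, B, and C of \cite{He} are contained in these statements.

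Both theorems come from an expansion that holds whether or not $h$ is
obstructed.

\begin{main}\label{expansion}
Let $\Mb$, $U$, $p$, and $\eg$ be as in Theorem \ref{local}, and let
$h\in C^{k,\gamma}$ be any metric in the conformal infinity, where $k\geq0$
and $0<\gamma<1$. Then any $C^\infty$ coordinates on $\partial M$ near $p$
extend to a Lipschitz boundary chart in which $g=y^2\eg$ is smooth for $y>0$
and satisfies, for every $m\geq0$ and every multi-index $\mu$,
\begin{align}
(y\partial_y)^m\partial_x^\mu(g_{0\alpha}-\delta_{0\alpha})
 &=O(y^{k+\gamma-|\mu|}),\label{exp0}\\
(y\partial_y)^m\Bigl(\partial_x^\mu g_{ij}
 -\sum_{0\leq q\leq k-|\mu|}\ \sum_{0\leq r\leq \frac{q}{n-1}}
 \partial_x^\mu a^{(q,r)}_{ij}(x)\,y^q\log^r y\Bigr)
 &=O(y^{k+\gamma-|\mu|}).\label{exp1}
\end{align}
Here $a^{(0,0)}=h$, and $a^{(q,r)}\in C^{k-q,\gamma'}$ for all
$0<\gamma'<\gamma$. If $n$ is odd and $k\geq n-1$, then $a^{(n-1,1)}$ is a
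nonzero constant multiple of the obstruction tensor of $h$. If $h$ is
unobstructed, then $a^{(q,r)}=0$ for all $r\geq1$.
\end{main}

When $h$ is $C^\infty$, Theorem \ref{global} with $k=2$ supplies the
hypothesis of \cite[Theorem A]{CDLS}, and Theorem \ref{expansion} supplies
that of \cite{BH}. Hence for $n\geq4$ the infinite order expansions of those
papers also hold for $C^0$ conformally compact Einstein metrics, after a
bi-Lipschitz change of coordinates.

The main difficulty is to get from convergence at the boundary to a rate of
convergence. Zero is an indicial root of the linearized Einstein equation, so
the usual isomorphism theorems do not apply, and quadratic terms cannot be
neglected. For instance, on the hyperbolic half-space the equation
$\Delta f=-f^2$ has solutions near $y=0$ that decay only like $1/|\log y|$.
We take $n-1$ harmonic functions of $\eg$ as tangential coordinates, and we
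define the last coordinate algebraically from their Gram determinant. The
Einstein equation then becomes a triangular system, and a weighted sum of
squares of its unknowns is subharmonic. The maximum principle gives the rate.

Several ingredients have precedents. Harmonic functions of $\eg$ were used as
coordinates at infinity by Gicquaud \cite{Gi}, who constructed
compactifications from an assumed rate of curvature decay; see also
\cite{BG,HQS} on that problem. Absorbing quadratic gradient terms into the
Laplacian of a square is classical for elliptic systems with small oscillation
\cite{HW}. Proving tangential regularity first and then integrating in the
normal direction is the scheme of \cite{AC}, and of \cite{HJ} for minimal
graphs. Almost geodesic coordinates come from \cite{AC,He}, and the smoothing
argument in Theorem \ref{global} follows the idea of Shikata and Karcher
\cite{Sh,Ka}.

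The paper is arranged as follows. Section \ref{background} fixes notation and
sets up the classes of functions we use. Section \ref{coords} constructs the
harmonic coordinates, and Section \ref{system} derives the system that the
metric satisfies in them. In Section \ref{tangential} we obtain the decay rate
and then the sharp estimates for tangential derivatives. In Section
\ref{almost} we pass to almost geodesic coordinates and prove Theorem
\ref{expansion}. Theorems \ref{local} and \ref{global} are proved in Section
\ref{regularity}.

\section{Background}\label{background}

\subsection{Preliminaries and Main Definitions}

A metric $\eg$ on $U\cap M$ is \emph{$C^0$ (resp.\ $C^{k,\gamma}$)
conformally compact} if, for a smooth defining function $\rho$, the tensor
$\rho^2\eg$ extends to a $C^0$ (resp.\ $C^{k,\gamma}$) Riemannian metric on
$U$. Its \emph{conformal infinity} consists of the multiples of the induced
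boundary metric by positive continuous functions.

We write $z=(y,x)=(x^0,x^1,\ldots,x^{n-1})$ and $\HH=\{y>0\}$. Greek tensor
indices start at $0$ and Roman ones at $1$. A \emph{Lipschitz boundary chart}
is a bi-Lipschitz homeomorphism $(y,x)$ from a neighborhood of $p$ onto a
relatively open subset of $\overline\HH$, which is a $C^2$ diffeomorphism in
the interior, and for which $y/\rho$ extends to a positive continuous
function. In whichever chart is in use, $g$ denotes $y^2\eg$. Unadorned
objects belong to $g$, and $\Delta=\tr\nabla^2$.

For the local results we place $p$ at the origin and assume that
$h_{ij}(0)=\delta_{ij}$. This is achieved by an affine change of $x$, which
can be undone at the end. Local statements are understood to hold on a
sufficiently small neighborhood of the origin.

\subsection{Interior Regularity}

By DeTurck and Kazdan \cite{DK}, the harmonic charts of a $C^2$ Einstein
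metric form a $C^\infty$ atlas, $C^2$ compatible with the given one, in which
the metric is smooth. Smoothness in the interior will always refer to this
atlas. We also need the following result from \cite[Section 3]{An1}, in which
$\omega_n$ is the volume of the Euclidean unit ball.

\begin{thm}[Anderson]\label{anderson}
There are $\varepsilon,c>0$, depending only on $n$, with the following
property. Let $B$ be a geodesic ball of radius $1$ with compact closure in a
Riemannian $n$-manifold. Suppose that the Ricci curvatures on $B$ lie in
$[1-n,n-1]$, and that every ball in $B$, of any radius $r$, has volume at
least $(1-\varepsilon)\omega_nr^n$. Then the $C^{1,1/2}$ harmonic radius at
the center of $B$ is at least $c$.
\end{thm}

For an Einstein metric, elliptic regularity then bounds all derivatives of the
metric in these harmonic charts. Consider a sequence of pointed Einstein
manifolds such that, for each $R$, the $R$-ball about the base point
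eventually has compact closure and consists of points where Theorem
\ref{anderson} applies. By the Cheeger--Gromov theorem \cite{Pe}, a
subsequence converges in the pointed $C^\infty$ sense to a complete manifold.

\subsection{Classes of Functions}

Set
\[
s=k+\gamma,\qquad D_\alpha=y\,\partial_\alpha .
\]
The operators $D_\alpha$ commute with the $\partial_i$, and
$D_iD_0=(D_0-1)D_i$. We write $D^mf$ for the collection of all $m$-fold
derivatives of $f$ by the $D_\alpha$.

Let $\W^a$ be the class of functions $f$, smooth for $y>0$, such that
$D^mf=O(y^a)$ for all $m$, on a neighborhood of the origin independent of
$m$. For $t\geq0$ let
\[
\Sc^t=\bigl\{f:\ \partial_x^\mu f\in\W^{\min(t,\,s-|\mu|)}
\text{ for all }\mu\bigr\},
\]
again on a single neighborhood. Equivalently,
$D_0^m\partial_x^\mu f=O(y^{\min(t,s-|\mu|)})$ for all $m$ and $\mu$. The
definition and the Leibniz rule give
\begin{equation}\label{calc}
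\Sc^t\Sc^{t'}\subset\Sc^{t+t'},\qquad D_0\Sc^t\subset\Sc^t,\qquad
D_i\Sc^t\subset\Sc^{t+1},\qquad \W^s\subset\Sc^t,
\end{equation}
and $\Sc^t=\W^s$ for $t\geq s$. By the chain rule, a smooth function of
finitely many elements of $\Sc^0$ is in $\Sc^0$, provided that their values
stay in a compact subset of its domain.

We return to ordinary H\"older spaces by the Hardy--Littlewood criterion:
\begin{equation}\label{HL}
\text{if all derivatives of $f$ of order $j+1$ are $O(y^{\lambda-1})$, where
$0<\lambda<1$, then } f\in C^{j,\lambda}
\end{equation}
up to the boundary. To see this for two points at distance $r$, integrate
along a path that first rises by $r$ in the $y$ direction.

\subsection{Extension and Integration}

Fix $\phi\in C_c^\infty(\mathbb R^{n-1})$ with integral $1$ and with vanishing
moments of orders $1,\ldots,k$. Write $\psi_y(x)=y^{1-n}\psi(x/y)$ for
$\psi\in C_c^\infty(\mathbb R^{n-1})$, and define
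\[
\tilde f(y,\cdot)=\phi_y*f(y,\cdot).
\]

\begin{lemma}\label{ext}
\begin{enumerate}
\item If $a=a(x)$ is $C^{k,\gamma}$, then $\tilde a\in\Sc^0$,
$D_0\tilde a\in\W^s$, and $\tilde a-a=O(y^s)$.
\item If $f\in\Sc^t$ with $t\geq\gamma$, and $c\geq0$, then there is
$\xi\in\Sc^t$ with $(D_0+c)\xi-f\in\W^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\in C^{k,\gamma}$. Subtracting its Taylor polynomial of degree $k$ gives
\begin{align}
|\partial_x^\mu(\phi_y*a-a)|&\leq C\|a\|_{k,\gamma}\,y^{s-|\mu|}
 &&(|\mu|\leq k),\label{m1}\\
|\partial_x^\mu(\psi_y*a)|&\leq C\|a\|_{k,\gamma}\,y^{s-|\mu|}
 &&(|\mu|>k).\label{m2}
\end{align}
If the moments of $\psi$ of orders $0,\ldots,k$ vanish, then \eqref{m2} holds
for every $\mu$. For $m\geq1$ we have $D_0^m\phi_y=\psi_y$ with such a $\psi$.

Call $I(y,x)$ \emph{tame} if each $D_0^mI(y,\cdot)$ is bounded in
$C^{k,\gamma}$ uniformly in $y$. The estimates just stated show that for tame
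$I$,
\begin{equation}\label{tame}
\tilde I\in\Sc^0,\qquad D_0\tilde I-\widetilde{D_0I}\in\W^s .
\end{equation}
They also show that $\tilde I\in\Sc^t$ if, in addition,
$D_0^m\partial_x^\mu I=O(y^{\min(t,s-|\mu|)})$ for all $m$ and $|\mu|\leq k$.
Part 1 follows by taking $I=a$.

For part 2, let $I(y,x)=\int_0^1\tau^{c-1}f(\tau y,x)\,d\tau$, so that
$(D_0+c)I=f$. For $|\mu|\leq k$ the exponent $\min(t,s-|\mu|)$ is positive, so
$I$ inherits these bounds from $f$. For $|\mu|=k$ we have
\[
|D_0^m\partial_x^\mu f(y,x)-D_0^m\partial_x^\mu f(y,x')|
\leq C\min\bigl(y^\gamma,\ |x-x'|\,y^{\gamma-1}\bigr).
\]
Both the right side and its integral against $dy/y$ are
$O(|x-x'|^\gamma)$. Hence $f$ and $I$ are tame. Put $\xi=\tilde I\in\Sc^t$.
By \eqref{tame}, $(D_0+c)\xi-\tilde f\in\W^s$. Finally $\tilde f-f\in\W^s$:
for $|\mu|\leq k$ use \eqref{m1} and \eqref{tame}, and for $|\mu|>k$ estimate
the two terms separately.
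\end{proof}

\section{Harmonic Coordinates for the Einstein Metric}\label{coords}

We start in a smooth chart $(y,x)$ that extends the given boundary
coordinates. In this chart nothing is known about the derivatives of $g$. Our
aim is a chart in which $D^mg$ tends to zero at the boundary for every
$m\geq1$.

\subsection{Limits at the Boundary}

Let $z_\ell=(y_\ell,x_\ell)$ be interior points converging to a boundary point
$z_\infty$ of the chart. Define
\[
T_\ell(z)=(0,x_\ell)+y_\ell z,\qquad
g_\infty=y^{-2}g_{\alpha\beta}(z_\infty)\,dx^\alpha dx^\beta .
\]
The metric $g_\infty$ is complete on $\HH$, with constant curvature
$-g^{00}(z_\infty)$, and $T_\ell^*\eg\to g_\infty$ locally uniformly.

\begin{lemma}\label{blowup}
After passing to a subsequence, there are smooth embeddings $\Phi_\ell$ into
$U\cap M$, defined on an exhaustion of $\HH$, such that
$\Phi_\ell(1,0)=z_\ell$,
\[
\Phi_\ell^*\eg\to g_\infty\ \text{ in }C^\infty_{loc},\qquad
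T_\ell^{-1}\circ\Phi_\ell\to id\ \text{ in }C^0_{loc}.
\]
\end{lemma}

\begin{proof}
Balls in $(\HH,g_\infty)$ have at least Euclidean volume. Fix $R$. For large
$\ell$, uniform convergence shows that the $R$-ball about $z_\ell$ has compact
closure and that Theorem \ref{anderson} applies at each of its points. So a
subsequence of $(U\cap M,\eg,z_\ell)$ converges smoothly to a complete pointed
manifold $N$, by means of base point preserving embeddings $\Phi_\ell$.

On each compact subset of $N$, the maps $T_\ell^{-1}\circ\Phi_\ell$ into
$(\HH,g_\infty)$ are bi-Lipschitz with constants tending to $1$. The image of
the $R$-ball eventually contains the $(R-1)$-ball about $(1,0)$. A subsequence
therefore converges to a distance preserving bijection $N\to\HH$. This is a
smooth isometry by the Myers--Steenrod theorem, and we use it to identify $N$
with $\HH$.
\end{proof}

In particular $g_\infty$ has the same Einstein constant as $\eg$, so
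$g^{00}(z_\infty)=1$. With $b^i=g^{0i}(z_\infty)$, this gives
\begin{equation}\label{model}
g_\infty=y^{-2}\bigl(dy^2+g_{ij}(z_\infty)(dx^i-b^idy)(dx^j-b^jdy)\bigr).
\end{equation}
Thus $\Delta_\infty y=-(n-2)y$, and the functions $x^i-b^iy$ are harmonic for
$g_\infty$.

Every sequence approaching a boundary point has a subsequence as in Lemma
\ref{blowup}. We may therefore prove uniform bounds and limits at the boundary
by checking them along such subsequences.

\subsection{Construction of the Coordinates}

\begin{lemma}\label{harm}
Near the origin there are functions $X^i$ with $\eLap X^i=0$ and
$X^i-x^i=O(y)$.
\end{lemma}

\begin{proof}
Choose a smooth $\kappa\geq0$ on $[0,\infty)$, equal to $1$ near $0$ and
supported in $[0,1)$. Using the distance and volume of $\eg$, set
\[
\hat f(z)=\frac{\int\kappa(\operatorname{dist}(z,z'))f(z')\,dV(z')}
               {\int\kappa(\operatorname{dist}(z,z'))\,dV(z')}.
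\]
By Lemma \ref{blowup} the injectivity radius exceeds $1$ near the origin, so
$\hat y$ and $\hat x^i$ are smooth there. Also $\hat y$ is comparable to $y$,
and $\hat x^i-x^i=O(y)$.

In the situation of Lemma \ref{blowup}, the functions
$y_\ell^{-1}\hat y\circ\Phi_\ell$ and
$y_\ell^{-1}(\hat x^i-x^i_\ell)\circ\Phi_\ell$ converge to the corresponding
averages of $y$ and $x^i$ for $g_\infty$. The convergence is smooth because
all derivatives fall on the kernel. Dilations and translations in $x$ are
isometries of $g_\infty$, so the average of $y$ is a positive constant times
$y$. It follows that $\eLap\hat y/\hat y\to-(n-2)$ at the boundary, and that
near the origin
\[
\eLap\hat y\leq-\hat y,\qquad |\eLap\hat x^i|\leq C\hat y .
\]
Exhaust a small open half-ball by relatively compact smooth domains. On each
one solve $\eLap f^i=-\eLap\hat x^i$ with zero boundary values. The maximum
principle gives $|f^i|\leq C\hat y$, so a subsequence of these solutions
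converges. Add the limit to $\hat x^i$.
\end{proof}

We complete the $X^i$ to a coordinate system by setting
\begin{equation}\label{Y}
Y=\bigl(\det\langle dX^i,dX^j\rangle_{\eg}\bigr)^{\frac1{2(n-1)}} .
\end{equation}
Let $h_0=(\det h)^{-1/(n-1)}h$. This is the element of the conformal infinity
with determinant $1$, and it is $C^{k,\gamma}$.

\begin{prop}\label{chart}
The map $Z=(Y,X)$ is a Lipschitz boundary chart near the origin, extending
the given boundary coordinates. Rename these coordinates $(y,x)$. Then
$g=y^2\eg$ is continuous up to the boundary, and
\begin{enumerate}
\item $\eLap x^i=0$ and $\det(g^{ij})_{1\leq i,j\leq n-1}=1$;
\item $g=dy^2+h_0$ at $y=0$;
\item $D^mg\to0$ uniformly as $y\to0$, for every $m\geq1$.
\end{enumerate}
\end{prop}

\begin{proof}
We keep the old meaning of $(y,x)$ during the proof. In the situation of Lemma
\ref{blowup}, the functions $y_\ell^{-1}(X^i-x_\ell^i)\circ\Phi_\ell$ are
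harmonic and locally bounded. A subsequence converges smoothly to a harmonic
function of $g_\infty$ of the form $x^i-b^iy+yf$, with $f$ bounded. Then
\[
\Delta_\infty f+2\langle d\log y,df\rangle_{g_\infty}=(n-2)f .
\]
By the Omori--Yau maximum principle \cite{Ya}, there are points along which
$f\to\sup f$, $|df|\to0$, and $\limsup\Delta_\infty f\leq0$. Hence
$\sup f\leq0$. The same applies to $-f$, so $f=0$. Using \eqref{model} and
\eqref{Y}, we conclude that in $C^\infty_{loc}$,
\begin{equation}\label{linear}
T_\ell^{-1}\circ Z\circ\Phi_\ell\to A,\qquad A(y,x)=(cy,\ x-by),\qquad
c=\bigl(\det g_{ij}(z_\infty)\bigr)^{-\frac1{2(n-1)}} .
\end{equation}

It follows that $Y/y$ has a positive continuous extension to the boundary, and
that $Z$ is a local diffeomorphism at interior points near the origin. Suppose
that $Z(z_\ell)=Z(z_\ell')$ for distinct interior points tending to the
origin. Their heights are comparable and $|x_\ell-x_\ell'|\leq Cy_\ell$, so
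the points $\Phi_\ell^{-1}(z_\ell')$ stay in a compact subset of $\HH$. This
contradicts \eqref{linear}, because a map that is $C^1$ close to $A$ on a
convex set is injective there. Hence $Z$ is injective near the origin.

The map $Z$ extends continuously by the identity on $y=0$. By reflection and
invariance of domain, it is a homeomorphism onto a neighborhood of the origin
in $\overline\HH$. Next,
\[
T_\ell^*Z_*\eg\to A_*g_\infty=y^{-2}\bigl(dy^2+h_0(z_\infty)\bigr)
\]
smoothly near $A(1,0)$. This proves 2 and 3, and 1 holds by construction.
Finally, the compactified metrics are comparable to the Euclidean one in both
charts, and $Y$ is comparable to $y$. So $dZ$ and its inverse are bounded, and
$Z$ is bi-Lipschitz near the origin.
\end{proof}

\section{Deriving the System}\label{system}

In this section and the next we use the chart of Proposition \ref{chart}. The
unknowns are the components of the inverse metric:
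\[
\sigma^{ij}=g^{ij},\qquad w=g^{00}-1,\qquad v^i=g^{0i},\qquad G=(\sigma,w,v).
\]
We need two kinds of error terms. By $\Q$ we denote any finite sum of terms
$a(G)\,\xi\eta$, where $a$ is smooth near $(\delta,0,0)$ and $\xi,\eta$ are
components of $w$, $v$, or $DG$. By $\R$ we denote a sum of the same kind in
which $a$ may also depend on $DG$, and $\eta$ may also be a component of
$D^2G$. Every $\Q$ and every $D_\alpha\Q$ is of the form $\R$.

\begin{prop}\label{sysprop}
The Laplacian of $\eg$ is
\begin{equation}\label{lap}
\eLap=D_0(D_0-n+1)+\sigma^{ij}D_iD_j+wD_0^2+2v^iD_iD_0+\theta D_0,
\end{equation}
where $\theta=\Q$. The components of $G$ satisfy the second order equations
\begin{align}
\eLap\sigma^{ij}&=\Q,\label{S1}\\
\eLap w&=2(D_0-n+1)w+\R,\label{S2}\\
\eLap v^i&=-(n-2)v^i+\sigma^{ij}D_jw+\R,\label{S3}
\end{align}
and the constraints
\begin{align}
(D_0-n+1)w&=-\tfrac1{n-2}D_iD_j\sigma^{ij}+\R,\label{S4}\\
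(D_0-n+2)v^i&=\tfrac12\sigma^{ij}D_jw-D_j\sigma^{ij}+\Q.\label{S5}
\end{align}
\end{prop}

Two features of this system matter. The equation for $\sigma$ has no linear
term and no second derivative on its right side. Also, up to the error terms,
$w$ is driven by $\sigma$ alone, and $v$ by $\sigma$ and $w$.

\begin{proof}[Proof of \eqref{lap} and the Second Order Equations]
Write
\[
D^\alpha=g^{\alpha\beta}D_\beta,\qquad B^\alpha=y\Delta x^\alpha,\qquad
\theta=B^0-(n-1)w .
\]
The conformal change formulas for the Laplacian and the Ricci tensor, together
with the Einstein equation, give
\[
\eLap=y^2\Delta-(n-2)D^0,\qquad y^2Ric=-(n-2)\,y\nabla^2y-\theta g .
\]
Since $\eLap x^i=0$, we have $B^i=(n-2)v^i$. Also
$\eLap y=(2-n+w+\theta)y$. Therefore
\[
\eLap=y^2g^{\alpha\beta}\partial_\alpha\partial_\beta+(2-n+w+\theta)D_0,
\]
which is \eqref{lap}.

The Bochner formula for the pair of functions $x^\alpha,x^\beta$ reads
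\[
\Delta(g^{\alpha\beta})=2\langle\nabla^2x^\alpha,\nabla^2x^\beta\rangle
+\langle dx^\alpha,d\Delta x^\beta\rangle
+\langle dx^\beta,d\Delta x^\alpha\rangle+2Ric^{\alpha\beta}.
\]
Multiply by $y^2$. The first term on the right becomes quadratic in $Dg$.
Substitute the formula for $Ric$, and use
$2y(\nabla^2y)^{\alpha\beta}=D^\alpha g^{0\beta}+D^\beta g^{0\alpha}
-D^0g^{\alpha\beta}$. The result is
\begin{equation}\label{master}
\begin{split}
\eLap(g^{\alpha\beta})={}&(D^\alpha-g^{0\alpha})B^\beta
 +(D^\beta-g^{0\beta})B^\alpha\\
&-(n-2)(D^\alpha g^{0\beta}+D^\beta g^{0\alpha})-2\theta g^{\alpha\beta}+\Q .
\end{split}
\end{equation}
For $(\alpha,\beta)=(i,j)$ the derivatives of $v$ cancel, leaving
$\eLap\sigma=-2\theta\sigma+\Q$. Since $\det\sigma=1$,
\[
0=\eLap\log\det\sigma=\tr(\sigma^{-1}\eLap\sigma)+\Q=-2(n-1)\theta+\Q .
\]
Hence $\theta=\Q$, and \eqref{S1} follows. Now $B^0=(n-1)w+\Q$. Inserting
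this and $B^i=(n-2)v^i$ into the $(0,0)$ and $(0,i)$ components of
\eqref{master} gives \eqref{S2} and \eqref{S3}.
\end{proof}

\begin{proof}[Proof of the Constraints]
The divergence form of the Laplacian gives
\[
B^\alpha=D_\beta g^{\alpha\beta}-\tfrac12D^\alpha\log\det(g^{-1}).
\]
Here $\det(g^{-1})=1+w-v^T\sigma^{-1}v$, because $\det\sigma=1$. So
$B^\alpha=D_\beta g^{\alpha\beta}-\frac12D^\alpha w+\Q$. For $\alpha=i$ this
is \eqref{S5}. For $\alpha=0$ it is
\begin{equation}\label{div}
D_iv^i=(n-1-\tfrac12D_0)w+\Q .
\end{equation}
Apply $D_i$ to \eqref{S5}, sum over $i$, and use $D_iD_0=(D_0-1)D_i$ and
\eqref{div}:
\[
(n-1-\tfrac12D_0)(D_0-n+1)w
=\tfrac12\sigma^{ij}D_iD_jw-D_iD_j\sigma^{ij}+\R .
\]
By \eqref{lap} and \eqref{S2},
$\sigma^{ij}D_iD_jw=(2-D_0)(D_0-n+1)w+\R$. Substituting this gives
\eqref{S4}.
\end{proof}

\section{Decay and Tangential Regularity}\label{tangential}

\subsection{A Rate of Decay}

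\begin{prop}\label{decay}
Near the origin, $|\sigma(y,x)-\sigma(0,x)|+|w|+|v|\leq Cy^{\gamma/2}$.
\end{prop}

\begin{proof}
Let $\sigma_0=\sigma(0,x_0)$, a constant matrix, and define $\Xi\geq0$ by
\[
\Xi^2=|D\sigma|^2+|D^2\sigma|^2+w^2+|Dw|^2+|v|^2+|Dv|^2,
\]
using Euclidean norms of components. In this proof $o(1)$ denotes a quantity
that tends to zero as $z$ and $x_0$ tend to the origin. The positive constants
$c$ and $C$ are independent of $x_0$. By Proposition \ref{chart},
$\Q=O(\Xi^2)$ and $\R=o(1)\Xi$. Since $g(0)=\delta$, every function $f$
satisfies
\[
\tfrac12\eLap f^2=f\eLap f+(1+o(1))|Df|^2 .
\]
We apply this to the components of $\sigma-\sigma_0$, $D\sigma$, $w$, and $v$
in turn.

First, \eqref{S1} and $\sigma-\sigma_0=o(1)$ give
\begin{equation}\label{L1}
\tfrac12\eLap|\sigma-\sigma_0|^2\geq|D\sigma|^2-o(1)\Xi^2 .
\end{equation}

Second, \eqref{lap} shows that
$[\eLap,D_\alpha]\sigma=O(|D\sigma|+|D^2\sigma|)$, while
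$D_\alpha\eLap\sigma=\R$. Hence
\begin{equation}\label{L2}
\tfrac12\eLap|D\sigma|^2\geq\tfrac12|D^2\sigma|^2-C|D\sigma|^2-o(1)\Xi^2 .
\end{equation}

Third, \eqref{S2} and \eqref{S4} give $|\eLap w|\leq C|D^2\sigma|+o(1)\Xi$.
Equation \eqref{S4} also gives
$w^2\leq|D_0w|^2+C|D^2\sigma|^2+o(1)\Xi^2$. Hence
\begin{equation}\label{L3}
\tfrac12\eLap w^2\geq c\,(w^2+|Dw|^2)-C|D^2\sigma|^2-o(1)\Xi^2 .
\end{equation}

Fourth, \eqref{S3} and \eqref{S5} give, respectively,
\begin{align*}
\tfrac12\eLap|v|^2&\geq|Dv|^2-(n-2)|v|^2-C|v||Dw|-o(1)\Xi^2,\\
\tfrac23|D_0v|^2&\geq\tfrac35(n-2)^2|v|^2-C(|D\sigma|^2+|Dw|^2)-o(1)\Xi^2 .
\end{align*}
Because $n\geq4$, we have $\frac35(n-2)^2>n-2$. Hence
\begin{equation}\label{L4}
\tfrac12\eLap|v|^2\geq c\,(|v|^2+|Dv|^2)-C(|D\sigma|^2+|Dw|^2)-o(1)\Xi^2 .
\end{equation}

Now set
\[
\Lambda=|\sigma-\sigma_0|^2+\varepsilon|D\sigma|^2+\varepsilon^2w^2
+\varepsilon^3|v|^2 .
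\]
For a small fixed $\varepsilon>0$, each term with coefficient $-C$ in
\eqref{L2}--\eqref{L4} is absorbed by a positive term from an earlier
inequality. Thus $\eLap\Lambda\geq(c\varepsilon^3-o(1))\Xi^2$. So there is
$r>0$ such that $\Lambda$ is subharmonic on the half-ball $|z|<2r$ whenever
$|x_0|<r$.

Let $\beta=|x-x_0|^2+y$. Since the $x^i$ are harmonic,
\[
\eLap\beta=2y^2\tr\sigma+(2-n+w+\theta)y,
\]
which is negative on the half-ball if $r$ is small. Then $\beta^\gamma$ is
superharmonic as well. The function $\Lambda$ is continuous on the closed
half-ball. On the flat part of the boundary,
\[
\Lambda=|h_0^{-1}(x)-h_0^{-1}(x_0)|^2\leq C\beta^\gamma .
\]
On the curved part, $\beta$ has a positive lower bound independent of $x_0$.
The maximum principle gives $\Lambda\leq C\beta^\gamma$ throughout. Setting
$x=x_0$ finishes the proof.
\end{proof}

\subsection{Tangential Derivatives}

Define the scalar operators
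\[
P_{a,b}=(D_0-a)(D_0-b)+\sigma^{ij}D_iD_j .
\]
Adding multiples of the constraints to \eqref{S1}--\eqref{S3}, and using
\eqref{lap}, we obtain
\begin{equation}\label{tri}
\begin{aligned}
P_{0,n-1}\sigma^{ij}&=\R,\\
P_{-1,n-1}w+\tfrac3{n-2}D_iD_j\sigma^{ij}&=\R,\\
P_{-1,n-2}v^i-2\sigma^{ij}D_jw+2D_j\sigma^{ij}&=\R .
\end{aligned}
\end{equation}
We abbreviate this as $L_GG=\R(G)$. Here $L_G$ is the linear operator obtained
by regarding the undifferentiated factors $\sigma^{ij}$ as coefficients.

\begin{lemma}\label{linlem}
Let $0<\alpha\leq\beta<2$. If $u\in\W^\alpha$ and $L_Gu\in\W^\beta$, then
$u\in\W^\beta$.
\end{lemma}

\begin{proof}
The operator $L_G$ is triangular, and its entries preserve $\W^\beta$. So it
suffices to treat a scalar operator $P=P_{a,b}$ with $a\leq0$ and $b\geq2$.
By iterating, we may assume that $\beta\leq\alpha+1$.

Work on a small cylinder $\{|x|<r,\ 0<y<r\}$, and let $\chi(x)$ be a cutoff
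supported in $|x|<r$ and equal to $1$ near $0$. Then
$P(\chi u)=\chi Pu+O(y^{\alpha+1})=O(y^\beta)$. On the other hand,
$Py^\beta=(\beta-a)(\beta-b)y^\beta$ is a negative multiple of $y^\beta$. The
zeroth order coefficient of $P$ is $ab\leq0$, and $\chi u\to0$ as $y\to0$. The
maximum principle therefore gives $|\chi u|\leq Cy^\beta$. Interior Schauder
estimates \cite{GT}, on balls of radius $y/2$ rescaled to unit size, give the
bounds on $D^mu$.
\end{proof}

\begin{prop}\label{tanreg}
In the chart of Proposition \ref{chart},
\begin{equation}\label{adm}
g\in\Sc^0,\qquad Dg\in\Sc^\gamma,\qquad
g_{0\alpha}-\delta_{0\alpha}\in\Sc^\gamma .
\end{equation}
\end{prop}

\begin{proof}
We compare $G$ with an approximate solution
$\bar G=(\bar\sigma,0,\bar v)$. Let $\bar\sigma$ be the extension of
$h_0^{-1}$ given by Lemma \ref{ext}, and let
\[
\bar v^i=\tfrac1{n-3}D_j\bar\sigma^{ij}.
\]
By Lemma \ref{ext} and \eqref{calc}, the functions $\bar v$, $D\bar G$, and
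$D^2\bar G$ lie in $\Sc^1$, while $D_0\bar\sigma$ and $(D_0-1)\bar v$ lie in
$\W^s$. Thus $\R(\bar G)\in\Sc^2$. Modulo $\Sc^2$, the first two rows of
$L_{\bar G}\bar G$ vanish, and the third is
$2(3-n)\bar v^i+2D_j\bar\sigma^{ij}=0$. Hence
\[
f:=\R(\bar G)-L_{\bar G}\bar G\in\Sc^2 .
\]

Let $u=G-\bar G$. We have $u\in\W^0$ by Proposition \ref{chart}, and
$u=O(y^{\gamma/2})$ by Proposition \ref{decay}. Interpolation between these
bounds on rescaled balls gives $u\in\W^\delta$ with $\delta=\gamma/4$.
Subtracting the equations for $G$ and $\bar G$, we find
\begin{equation}\label{diff}
L_Gu=f+(L_{\bar G}-L_G)\bar G+\R(G)-\R(\bar G)=f+b_0u+b_1Du+b_2D^2u .
\end{equation}
Here the $b_j$ are smooth functions of $G$, $\bar G$, and their
$D$-derivatives of order at most two. Since $\R$ is quadratic, the $b_j$
vanish when $w$, $v$, $\bar v$, and all these derivatives vanish. So
$b_j\in\W^\delta$.

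Put $t=\min(s,1+\gamma)$. We claim that
\begin{equation}\label{claim}
\partial_x^\mu u\in\W^t\qquad\text{for }|\mu|\leq\max(k-1,0).
\end{equation}
Assume this for all orders less than $|\mu|$. Then
$\partial_x^\mu u\in\W^\alpha$ for some $\alpha\in(0,t]$: take $\alpha=\delta$
if $\mu=0$, and $\alpha=t-1=\gamma$ otherwise. In particular, the
$x$-derivatives of $G$, $\bar G$, and $b_j$ of order at most $|\mu|$ lie in
$\W^0$. Apply $\partial_x^\mu$ to \eqref{diff}. We have
$\partial_x^\mu f\in\W^t$. Any term in which a derivative falls on a
coefficient of $L_G$ or on some $b_j$ lies in $\W^t$, by the induction
hypothesis. The remaining terms $b_jD^j\partial_x^\mu u$ lie in
$\W^{\alpha+\delta}$. So
$L_G\partial_x^\mu u\in\W^{\min(t,\alpha+\delta)}$, and Lemma \ref{linlem}
lets us replace $\alpha$ by $\min(t,\alpha+\delta)$. Finitely many repetitions
prove \eqref{claim}.

If $k=0$, then \eqref{claim} says that $u\in\W^s=\Sc^\gamma$. If $k\geq1$, it
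says that $u\in\Sc^{1+\gamma}$, since each derivative beyond order $k-1$ costs
one power of $y$. In both cases $g^{-1}$ satisfies the three conditions in
\eqref{adm}, and therefore so does $g$.
\end{proof}

\section{Almost Geodesic Coordinates and the Expansion}\label{almost}

Exact geodesic coordinates would lose derivatives. We instead remove the
components $g_{0\alpha}-\delta_{0\alpha}$ only up to order $s$, by finitely
many coordinate changes that preserve \eqref{adm}.

\subsection{Almost Geodesic Coordinates}

\begin{prop}\label{ageo}
There is a Lipschitz boundary chart, extending the given boundary coordinates,
in which \eqref{adm} holds, $g=dy^2+h$ at $y=0$, and
$g_{0\alpha}-\delta_{0\alpha}\in\W^s$.
\end{prop}

\begin{proof}
Suppose that \eqref{adm} holds in some chart. Consider a map
\[
F(z)=z+y\,\xi(z),\qquad \xi\in\Sc^0,\quad D\xi\in\Sc^\gamma,\quad
1+\xi^0\geq c>0 .
\]
By \eqref{HL}, $\xi$ is continuous up to the boundary. Since
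\[
\partial_\beta F^\alpha=\delta^\alpha_\beta+\delta^0_\beta\xi^\alpha
+D_\beta\xi^\alpha,
\]
the map $F$ is a $C^1$ diffeomorphism near the origin that fixes the boundary.
The chain rule gives
\[
D_\beta(f\circ F)=\frac{\partial_\beta F^\alpha}{1+\xi^0}\,(D_\alpha f)\circ F,
\qquad
\partial_i(f\circ F)=(\partial_if)\circ F
+\frac{\partial_i\xi^\alpha}{1+\xi^0}\,(D_\alpha f)\circ F .
\]
By the first formula, composition with $F$ preserves each $\W^a$. By the
second, $\partial_x^\mu(f\circ F)$ is a linear combination of terms
\[
(1+\xi^0)^{-N}\,(D^m\partial_x^{\nu_0}f)\circ F\ \prod_{j\geq1}
\partial_x^{\nu_j}\xi,\qquad \sum_{j\geq0}|\nu_j|=|\mu| .
\]
So composition with $F$ also preserves each $\Sc^t$. Now
$F^*\eg=y^{-2}g'$, where
\[
g'_{\alpha\beta}=(1+\xi^0)^{-2}\,\partial_\alpha F^\eta\,
\partial_\beta F^\tau\,(g_{\eta\tau}\circ F).
\]
Consequently $g'\in\Sc^0$ and $Dg'\in\Sc^\gamma$.

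We first correct the boundary metric. Start from the chart of Proposition
\ref{tanreg}, and take $\xi^i=0$ and $1+\xi^0=\tilde a$, where
$a=(\det h)^{-1/(2n-2)}$. Then $g'$ satisfies \eqref{adm}, and its boundary
metric is $a^{-2}h_0=h$.

Next suppose that $e_\alpha=g_{0\alpha}-\delta_{0\alpha}\in\Sc^t$ for some
$t\geq\gamma$, and take $\xi\in\Sc^t$. This leaves the boundary value of $g$
unchanged. We have
\[
g\circ F-g=\int_0^1\frac{\xi^\alpha}{1+\tau\xi^0}\,
(D_\alpha g)(z+\tau y\xi)\,d\tau\in\Sc^{t+\gamma}.
\]
The functions $D_i\xi$, and products of two elements of $\Sc^t$, also lie in
$\Sc^{t+\gamma}$. Therefore, modulo $\Sc^{t+\gamma}$,
\[
g'_{00}-1\equiv e_0+2D_0\xi^0,\qquad
g'_{0i}\equiv e_i+g_{ij}(D_0+1)\xi^j .
\]
The matrix $(g_{ij})$ has an inverse in $\Sc^0$. By Lemma \ref{ext} we can
choose $\xi\in\Sc^t$ so that both right sides lie in $\W^s$. This replaces $t$
by $t+\gamma$. After finitely many steps, $t\geq s$.
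\end{proof}

\subsection{The Equations in the Normal Direction}

We now work in the chart of Proposition \ref{ageo}. Let $H=(g_{ij})$ and
$K=H^{-1}D_0H$, so that $H\in\Sc^0$ and $K\in\Sc^\gamma$. Let $Ric_H$ and
$S_H$ be the Ricci and scalar curvatures of the metric $H(y,\cdot)$.

\begin{lemma}\label{ode}
There is a homogeneous quadratic polynomial $\mathcal B$ such that
\begin{align}
D_0H&=HK,\label{odeH}\\
(D_0-n+1)K&\equiv\mathcal B(K)
 +2y^2H^{-1}\Bigl(Ric_H-\frac{S_H}{2(n-2)}H\Bigr)\mod\W^s.\label{odeK}
\end{align}
\end{lemma}

\begin{proof}
The components of $y^2(Ric_++(n-1)\eg)$ are smooth functions of $g$, $Dg$, and
$D^2g$. Since $g-(dy^2+H)\in\W^s$, the corresponding components for the metric
$y^{-2}(dy^2+H)$ lie in $\W^s$. For this metric, $-D_0$ is a unit normal to
the level sets of $y$, and their shape operator is $I-\frac12K$. The Gauss and
Riccati equations give, modulo $\W^s$,
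\begin{align*}
(D_0-n+1)K-(\tr K)I+\tfrac12(\tr K)K&\equiv2y^2H^{-1}Ric_H,\\
(D_0-2)\tr K+\tfrac12\tr(K^2)&\equiv0 .
\end{align*}
Subtracting the trace of the first equation from the second, we get
\[
(n-2)\tr K\equiv\tfrac14\bigl((\tr K)^2-\tr(K^2)\bigr)-y^2S_H .
\]
Use this to replace the term $(\tr K)I$ in the first equation.
\end{proof}

\subsection{The Expansion}

Let $\zeta=y^{n-1}$ if $n$ is even, and $\zeta=y^{n-1}\log y$ if $n$ is odd.
Let $\Pol$ be the algebra of polynomials in $y^2$ and $\zeta$ whose
coefficients are bounded functions of $x$. It contains $y^{n-1}$ and is
preserved by $D_0$. Write $O_*(y^\beta)$ for a function which, together with
each of its $D_0$-derivatives, is $O(y^\beta)$ uniformly in $x$. For
$t\geq\gamma$, let $\E^t$ consist of the $f\in\Sc^0$ such that
\begin{equation}\label{Et}
\partial_x^\mu f=P_\mu+O_*(y^{\min(t,s-|\mu|)}),\qquad P_\mu\in\Pol,
\end{equation}
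for all $|\mu|\leq k$. For $|\mu|>k$, every $f\in\Sc^0$ satisfies \eqref{Et}
with $P_\mu=0$.

\begin{lemma}\label{Es}
The components of $H$ and $K$ lie in $\E^s$.
\end{lemma}

\begin{proof}
We use the following elementary fact. Let $c\geq0$, $\beta>0$, and
$\beta\neq c$. If $f$ is bounded and $(D_0-c)f=O_*(y^\beta)$, then
\begin{equation}\label{int}
f=a(x)y^c+O_*(y^\beta)
\end{equation}
with $a$ bounded. To see this, integrate $D_0(y^{-c}f)$ from $0$ if $\beta>c$,
and from a fixed height if $\beta<c$.

We have $K\in\Sc^\gamma\subset\E^\gamma$, and $H\in\E^\gamma$ by \eqref{odeH}
and \eqref{int}. Suppose that $H,K\in\E^t$. It suffices to show that
$H,K\in\E^{t'}$ for every noninteger $t'\in(t,t+\gamma]$. Fix $|\mu|\leq k$,
and let $\beta=\min(t',s-|\mu|)$. This number is positive and is not an
integer. Apply $\partial_x^\mu$ to the right side of \eqref{odeK}.

Since $K\in\Sc^\gamma$, the polynomial part of $\partial_x^\nu K$ has no
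constant term for $|\nu|\leq k$. Both it and the remainder are
$O_*(y^\gamma)$. So, modulo $O_*(y^\beta)$, the function
$\partial_x^\mu\mathcal B(K)$ is a sum of products of two polynomials without
constant term.

The derivative of the curvature term is $y^2$ times a sum of products of
components of $H^{-1}$ and of $\partial_x^{\nu_j}H$, with
$\sum|\nu_j|=|\mu|+2$. A Neumann series about $h(x)$ shows that $H^{-1}$
satisfies \eqref{Et} with $\mu=0$. Each product therefore lies in
$\Pol+O_*(y^{\min(t,s-|\mu|-2)})$. Altogether,
\[
(D_0-n+1)\partial_x^\mu K=P+O_*(y^\beta),
\]
where $P$ lies in the ideal of $\Pol$ generated by $y^2$ and $\zeta^2$.

For $q\neq n-1$, the operator $D_0-n+1$ is invertible on the span of
$y^q,\ldots,y^q\log^ry$. If $n$ is even, $P$ contains no monomial with
$q=n-1$. If $n$ is odd, the only possible one is
$y^{n-1}=(D_0-n+1)\zeta$. Hence $P\in(D_0-n+1)\Pol$, and \eqref{int} with
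$c=n-1$ shows that $K\in\E^{t'}$.

Finally, \eqref{odeH} now gives $D_0\partial_x^\mu H=P'+O_*(y^\beta)$, where
$P'\in\Pol$ has no constant term. Here we use again that the derivatives of
$K$ of order at most $k$ are $O_*(y^\gamma)$. Thus $P'\in D_0\Pol$, and
\eqref{int} with $c=0$ shows that $H\in\E^{t'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
We use the chart of Proposition \ref{ageo}, in which \eqref{exp0} holds.
Moving monomials of high order into the remainder, Lemma \ref{Es} gives
\begin{equation}\label{raw}
\partial_x^\mu H=\sum_{q\leq k-|\mu|}\ \sum_{r\leq\frac q{n-1}}
a_\mu^{(q,r)}(x)\,y^q\log^ry+O_*(y^{s-|\mu|})
\end{equation}
for all $\mu$. Set $a^{(q,r)}=a_0^{(q,r)}$, and set $a_\mu^{(q,r)}=0$ when
$q+|\mu|>k$. We must show that $a^{(q,r)}\in C^{k-q,\gamma'}$, and that its
derivatives of order at most $k-q$ are the $a_\mu^{(q,r)}$.

Consider $D_0$ acting on the span of the functions $y^q\log^ry$ with
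$0\leq q,r\leq k$. Its spectral projections $\Pi_q$ and its nilpotent part
$N=\partial/\partial(\log y)$ are polynomials in $D_0$, and we regard them as
differential operators. By Taylor's formula in the variable $\log y$, the
operator
\[
T=\frac{y^{-q}}{r!}\sum_{j=0}^k\frac{(-\log y)^j}{j!}\,N^{r+j}\,\Pi_q
\]
extracts the coefficient of $y^q\log^ry$. It commutes with $\partial_x$, so
\eqref{raw} gives
\[
\partial_x^\mu(TH)=a_\mu^{(q,r)}(x)+O_*(y^{k+\gamma'-q-|\mu|})
\]
for all $\mu$ and $0<\gamma'<\gamma$. Every derivative of $TH$ of order
$k-q+1$ is therefore $O(y^{\gamma'-1})$. By \eqref{HL},
$TH\in C^{k-q,\gamma'}$. Restricting to $y=0$ proves both claims, and with
them \eqref{exp1}.

If $n$ is even or $k\leq n-2$, no logarithm occurs in \eqref{raw}. Suppose
that $n$ is odd and $k\geq n-1$. By \eqref{exp1}, we may substitute the
expansion into the equations of Lemma \ref{ode} and compare terms of order
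$q\leq k$. The resulting identities are those of the formal Fefferman--Graham
recursion. They express $a^{(n-1,1)}$ by the same universal formula in the
$(n-1)$-jet of $h$ as for smooth $h$, and that formula is a nonzero multiple
of the obstruction tensor \cite{FG,GH}.

Suppose that $a^{(n-1,1)}$ vanishes identically, and assume inductively that
$H$ and $K$ contain no logarithms below order $q$, where $1\leq q\leq k$. Then
the right side of \eqref{odeK} contains none at order $q$. If $q\neq n-1$, it
follows that $K$ contains none at order $q$, and by \eqref{odeH} neither does
$H$. If $q=n-1$, then $H$ contains none by assumption, and so neither does
$K=H^{-1}D_0H$. This completes the induction.
\end{proof}

\section{Local and Global Regularity}\label{regularity}

\subsection{Local Boundary Regularity}

The first assertion of Theorem \ref{local} follows quickly from the expansion.
For the second assertion, and for patching charts together, we need to know
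that transition maps are regular up to the boundary.

\begin{lemma}\label{trans}
Let $m\geq0$ and $0<\lambda<1$. Let $g$ and $g'$ be $C^{m,\lambda}$ metrics
near the origin of $\overline\HH$ which are $C^2$ for $y>0$. Assume that their
derivatives of order $j$ are $O(y^{\min(0,m+\lambda-j)})$ for $j=1,2$. Let $F$
be a bi-Lipschitz homeomorphism between neighborhoods of the origin, with
$F(0)=0$, which is $C^2$ for $y>0$ and satisfies $F^*(y^{-2}g')=y^{-2}g$. Then
$F$ is $C^{m+1,\lambda}$ up to the boundary near the origin.
\end{lemma}

\begin{proof}
The Christoffel symbols of $y^{-2}g$ and $y^{-2}g'$ are $C^1$ for $y>0$ and
are $O(1/y)$. Their transformation law shows that $F$ is $C^3$ for $y>0$, with
$\partial^2F=O(1/y)$. Let $\omega=\log(F^0/y)$. This function is bounded, and
$F^*g'=e^{2\omega}g$.

We first show that $D\omega\to0$ at the boundary. If $(y_\ell,x_\ell)$ tends
to a boundary point, then a subsequence of the maps
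$y_\ell^{-1}\bigl(F\circ T_\ell-F(0,x_\ell)\bigr)$ converges in
$C^1_{loc}(\HH)$. The limit is a bi-Lipschitz homeomorphism of $\overline\HH$
fixing $0$. It is also an isometry between two metrics, each of which is
$y^{-2}$ times a constant metric. After linear changes of coordinates, it is
an isometry of the standard half-space fixing $0$ and $\infty$, so it is
linear. For such a map $F^0/y$ is constant, which proves the claim.

The transformation laws for the Schouten tensors $P,P'$ and the Christoffel
symbols $\Gamma,\Gamma'$ of $g,g'$ are
\begin{align}
\nabla^2\omega&=P-F^*P'+d\omega\otimes d\omega-\tfrac12|d\omega|^2g,
\label{t1}\\
\partial_\alpha\partial_\beta F^\eta
&=\Gamma(e^{2\omega}g)^\tau_{\alpha\beta}\,\partial_\tau F^\eta
-(\Gamma'^{\,\eta}_{\tau\nu}\circ F)\,\partial_\alpha F^\tau\,
\partial_\beta F^\nu .\label{t2}
\end{align}
Let $f=|\partial\omega|$ and $a=\min(0,m+\lambda-2)$. By \eqref{t1},
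\begin{equation}\label{t3}
|\partial^2\omega|\leq C(f^2+y^a).
\end{equation}
Since $yf\to0$, for each $\varepsilon>0$ we have
$\partial_y(y^\varepsilon f)\geq-Cy^{\varepsilon+a}$ almost everywhere on
vertical lines near the boundary. We integrate this down from a fixed height.

If $m=0$, take $\varepsilon<1-\lambda$ to get $f=O(y^{\lambda-1})$. Then
\eqref{t2} gives $\partial^2F=O(y^{\lambda-1})$, and \eqref{HL} applies.

If $m\geq1$, take $\varepsilon=\frac14$ to get $f=O(y^{-1/4})$. The right side
of \eqref{t3} is then integrable in $y$, so $f$ is bounded. Using \eqref{t3}
again with \eqref{HL}, we get $\omega\in C^{1,\lambda}$. By \eqref{t2}, $F$ is
$C^{1,1}$, and hence $C^{2,\lambda}$. Finally, suppose that
$\omega\in C^{j,\lambda}$ and $F\in C^{j+1,\lambda}$ with $1\leq j<m$. Then
\eqref{t1} gives $\omega\in C^{j+1,\lambda}$, and \eqref{t2} gives
$F\in C^{j+2,\lambda}$. The lemma follows by induction.
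\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Use the chart of Theorem \ref{expansion}. Since $h$ is unobstructed, the sum
in \eqref{exp1} is a polynomial in $y$ of degree at most $k-|\mu|$. Hence
\eqref{exp0} and \eqref{exp1} give
\begin{equation}\label{allder}
\partial^jg=O(y^{\min(0,s-j)})\qquad\text{for all }j\geq0 .
\end{equation}
By \eqref{HL}, $g\in C^{k,\gamma}$. Under the additional hypothesis, both the
original compactification and the new one satisfy the assumptions of Lemma
\ref{trans}. We apply that lemma to the coordinate change and to its inverse.
\end{proof}

\subsection{Global Regularity}

The charts of Theorem \ref{local} define a new differentiable structure on
$\Mb$. They are in general known only to be Lipschitz related to the old
structure, so an argument is needed to see that the two structures are
diffeomorphic.

\begin{lemma}\label{smoothing}
Let $\Mb_1$ and $\Mb_2$ be compact connected $C^\infty$ manifolds with the
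same nonempty smooth boundary $\Sigma$, carrying continuous Riemannian metrics
$g_1$ and $g_2$. Let $F:\Mb_1\to\Mb_2$ be a homeomorphism which is the
identity on $\Sigma$ and a $C^1$ isometry between the interiors. Then there is
a $C^\infty$ diffeomorphism $\Mb_1\to\Mb_2$ which is the identity on $\Sigma$.
\end{lemma}

\begin{proof}
Choose collars $[0,1)\times\Sigma$ in both manifolds, with first coordinate
$y$. Give the first collar a smooth product metric, with exponential map
$\exp$. Embed $\Sigma$ in $\mathbb R^N$, so that the second collar lies in
$[0,1)\times\mathbb R^N$. Let $\pi$ be the retraction onto it that comes from
a tubular neighborhood of $\Sigma$.

Let $\psi$ be a smooth radial probability density supported in the unit ball
of $\mathbb R^n$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near
$0$, and supported in $[0,1)$. For small $\varepsilon$, put
$r=\frac12y\,\chi(y/\varepsilon)$ and
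\[
F_\varepsilon(z)=\pi\Bigl(\int_{T_z\Mb_1}F\bigl(\exp_z(r(z)\eta)\bigr)\,
\psi(\eta)\,d\eta\Bigr),
\]
extended by $F$ where $y\geq\varepsilon$. This map is continuous, fixes
$\Sigma$, and is a $C^1$ map between the interiors. At interior points where
$r=0$ we have $dr=0$, so $dF_\varepsilon=dF$ there. Note that $dr$ is bounded
independently of $\varepsilon$.

Consider any small parameters $\varepsilon_\ell$, and points
$z_\ell\to z_\infty\in\Sigma$ at which $r_\ell=r(z_\ell)>0$. In product
coordinates, a subsequence of the maps
\[
F^{(\ell)}(\eta)=r_\ell^{-1}\bigl(F(z_\ell+r_\ell\eta)-F(z_\ell)\bigr)
\]
converges uniformly on a ball larger than the support of $\psi$. The limit
fixes $0$ and preserves distances from $g_1(z_\infty)$ to $g_2(z_\infty)$, so
it is a linear isometry $A$. The differentials $dF^{(\ell)}$ are bounded, so
they converge weakly to $A$. Differentiating under the integral sign gives
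\[
dF_{\varepsilon_\ell}(z_\ell)=d\pi\int dF\bigl(\exp_{z_\ell}(r_\ell\eta)\bigr)
\bigl(I+\eta\otimes dr(z_\ell)+o(1)\bigr)\psi(\eta)\,d\eta\ \longrightarrow\ A .
\]
Here we use that $\int\eta\,\psi\,d\eta=0$, and that
$\eta\mapsto r_\ell^{-1}(\exp_{z_\ell}(r_\ell\eta)-z_\ell)$ tends to the
identity in $C^1$.

Taking $\varepsilon_\ell\to0$, we conclude that $F_\varepsilon$ is a local
diffeomorphism in the interior for all small $\varepsilon$. Fix such an
$\varepsilon$, and apply the same argument with $\varepsilon_\ell=\varepsilon$.
Now $r_\ell=y(z_\ell)/2$ for large $\ell$. A subsequence of the $F^{(\ell)}$
converges on a whole half-space, and on its boundary these maps are
translations. So $A$ is the identity on $T_{z_\infty}\Sigma$ and preserves the
inward side. These conditions determine the isometry $A$. Hence
$dF_\varepsilon$ extends continuously and invertibly to $\Sigma$.

Thus $F_\varepsilon$ is a local $C^1$ diffeomorphism of compact manifolds with
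boundary, and so it is a covering map. Each boundary point has exactly one
preimage, so it is a $C^1$ diffeomorphism. By Whitney approximation \cite{Hi},
it can be approximated in $C^1$ by smooth maps that are the identity on
$\Sigma$. A sufficiently close approximation is a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Cover $\partial M$ by finitely many charts $(y_a,x_a)$ from Theorem
\ref{local}. By \eqref{allder} and Lemma \ref{trans}, their transition maps
are $C^{k+1,\gamma}$. They are smooth in the interior, so together with the
interior harmonic charts they form a $C^{k+1,\gamma}$ atlas. Choose a
partition of unity $\{\chi_a\}$ near $\partial M$, subordinate to these
charts, which is $C^{k+1,\gamma}$ in this atlas and smooth in the interior.
Embed $\partial M$ in $\mathbb R^N$ with tubular retraction $\pi$, and regard
each $x_a$ as a map into $\partial M$. Then
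\[
\Bigl(\sum_a\chi_ay_a,\ \pi\Bigl(\sum_a\chi_ax_a\Bigr)\Bigr)
\]
is a $C^{k+1,\gamma}$ diffeomorphism from a neighborhood of $\partial M$ onto
$[0,\varepsilon)\times\partial M$. It is smooth in the interior and is the
identity on the boundary. This collar and the interior harmonic charts define
a $C^\infty$ manifold $\Mb_2$, with the same underlying space and the same
smooth boundary as $\Mb$.

Let $\rho_2$ be a smooth defining function on $\Mb_2$ which equals
$\sum\chi_ay_a$ near the boundary. Each ratio $\rho_2/y_a$ is $C^{k,\gamma}$.
It equals $1$ on the boundary, because all the charts have boundary metric
$h$. Hence $\rho_2^2\eg$ is a $C^{k,\gamma}$ metric on $\Mb_2$ with boundary
metric $h$. By the definition of a Lipschitz boundary chart, the ratio of
$\rho_2$ to a smooth defining function of $\Mb$ is positive and continuous. So
$\rho_2^2\eg$ also extends to a continuous metric in the original structure.

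Lemma \ref{smoothing} therefore applies to the identity map $\Mb\to\Mb_2$. It
gives a smooth diffeomorphism $\Psi:\Mb\to\Mb_2$ which is the identity on the
boundary. Then $\rho=\rho_2\circ\Psi$ is a smooth defining function, and
\[
\rho^2\Psi^*\eg=\Psi^*(\rho_2^2\eg)\in C^{k,\gamma}(\Mb),
\]
with boundary metric $h$. Regarded as a map of $\Mb$ to itself, $\Psi$ and its
inverse are as regular as the identity maps between $\Mb$ and $\Mb_2$. The
stated regularity of these follows from Theorem \ref{local} at the boundary,
and from the regularity of harmonic coordinates \cite{DK} in the interior.
\end{proof}

\end{document}
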